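\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\req}[1]{\langle #1\rangle}
\newcommand{\Probe}{\textnormal{\textsc{Probe}}}
\newcommand{\Gather}{\textnormal{\textsc{Gather}}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\df}{def}

\title{The $k$-Server with Preferences Problem:\\ The Exact Ratio on Uniform Metrics, and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-Server with Preferences Problem, a request either accepts any server or names the server that has to come. On uniform metrics, the best deterministic competitive ratio was known to lie between $2k-1$ and $2k+14$. We show that it is exactly $2k-1$ for every $k$. Our algorithm moves at most one server per request and needs no additive constant.

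We then show that this value does not carry over to other metrics. For every $k\ge2$ there is a metric on which the ratio exceeds $2k-1$, and a metric with $k+1$ points and two distances forces a ratio of $(36k-60)/17$. Finally, we give an $O(k^2\log^2k)$-competitive algorithm for arbitrary metrics. The algorithm proposed earlier for this case turns out not to be competitive.
\end{abstract}

\section{Introduction}

Suppose that a company has $k$ technicians who travel between its customers. Most jobs can be done by any of them, but now and then a customer insists on one particular person. Jobs become known one at a time, and the company wants to keep the total travel distance small. This is the \emph{$k$-Server with Preferences Problem} of Castenow, Feldkord, Knollmann, Malatyali and Meyer auf der Heide~\cite{CFKMM}. Jobs of the first kind are \emph{general} requests, and those of the second kind are \emph{specific} requests.

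A specific request leaves no choice, yet it makes the problem harder. An algorithm may cover exactly the right points and still have to pay, because the wrong servers stand on them.

\paragraph{Uniform Metrics.}
If all distances are $1$, the servers are the slots of a cache, and a specific request asks for a page in a prescribed slot. This case is also called \emph{All-or-One Paging}~\cite{CHLPRSY}. No deterministic algorithm is better than $(2k-1)$-competitive for it~\cite{CFKMM,Haney}. The best upper bound so far is $2k+14$, the main algorithmic result of~\cite{CFKMM}.

\subsection{Our Results}

Our main result closes this gap. The algorithm \Probe{} pays at most $2k-1$ times the optimum on every uniform metric (Theorem~\ref{th:uniform}). It differs from a marking algorithm in two ways. A phase ends as soon as certain evidence against the algorithm's guesses appears, even if few servers have been marked. Also, each phase tests the servers in the order in which the previous phase confirmed them. The optimum need not move in every phase, but this order lets us show that it moves once per phase on average.

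The classical $k$-Server Problem has the same ratio $k$ on every metric with more than $k$ points~\cite{MMS,CKZ}. One may therefore expect $2k-1$ to be the ratio with preferences on every such metric. We disprove this for every $k\ge2$, and we show that even the leading constant $2$ is wrong (Theorem~\ref{th:lower}).

For arbitrary metrics, a ratio of $4k$ is stated in~\cite{CFKMM}. The algorithm behind that statement is not competitive (Theorem~\ref{th:wfa}). We prove an upper bound of $O(k^2\log^2k)$ with a different algorithm (Theorem~\ref{th:general}). For $k\ge3$, we know of no other valid bound that depends only on $k$. We do not know whether $O(k)$ is achievable.

\subsection{Related Work}

Manasse, McGeoch and Sleator~\cite{MMS} introduced the $k$-Server Problem and proved the lower bound $k$. Koutsoupias and Papadimitriou~\cite{KP} showed that the Work Function Algorithm is $(2k-1)$-competitive, and Coester, Koutsoupias and Zbysi\'nski~\cite{CKZ} recently showed that it is $k$-competitive. Bittner, Imreh and Nagy-Gy\"orgy~\cite{BIN} extended it to requests that may be rejected for a penalty. We use their extension as a subroutine.

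For preferences on uniform metrics, Haney~\cite{Haney} gave the lower bound $2k-1$ and an upper bound of $3k$. Castenow et al.~\cite{CFKMM} identified the importance of acting \emph{defensively}, that is, of sending a displaced server back when its old point is requested. We take this idea from them, along with the freezing of specifically requested servers. Our lower bound refines their adversary. Chrobak et al.~\cite{CHLPRSY} proved an $O(k)$ bound for weighted pages, a randomized lower bound of $2H_k-1$, and NP-hardness of the offline problem. For $k=2$, a constant ratio on all metrics follows from the generalized $2$-server problem~\cite{SS}.

\subsection{A Simple Work Function Adaptation Is Not Competitive}

The algorithm for general metrics in~\cite[Section~7.2]{CFKMM} treats every request as general and performs a step of the Work Function Algorithm. If the request was specific, it then moves the named server there.

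\begin{theorem}\label{th:wfa}
This algorithm has an unbounded competitive ratio for $k=3$ on the uniform metric with three points.
\end{theorem}

\begin{proof}
Let server $i$ start on $v_i$. Repeat three requests: server $1$ on $v_1$, server $2$ on $v_1$, and a general request on $v_2$. The optimum moves server $2$ to $v_1$ and server $3$ to $v_2$, and pays nothing more.

The initial configuration covers all requested points. Hence the work function $w(X)$ always equals the distance from $\{v_1,v_2,v_3\}$ to $X$. Before each general request, the algorithm is in $\{v_1,v_1,v_3\}$. Serving from $v_1$ has value $w(\{v_1,v_2,v_3\})+1=1$, while serving from $v_3$ has value $w(\{v_1,v_1,v_2\})+1=2$. So server $3$ never moves, and every repetition costs $2$.
\end{proof}

The correcting moves raise the work function value of the current configuration. The analysis of~\cite{KP} does not pay for this increase.

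\section{Model and Notation}

There are $k\ge2$ servers $1,\dots,k$ in a metric space $(M,d)$; the case $k=1$ is trivial. A general request $\req{x}$ is served by any server on the point $x$. A specific request $\req{j,x}$ is served only by server $j$ on $x$. Servers may share a point, and the cost is the total distance moved.

We write $\opt$ both for an optimal offline solution and for its cost. It starts in the same configuration as the online algorithm, and on each request we let it move first. An algorithm is $c$-competitive if its cost is at most $c\cdot\opt+\beta$, where $\beta$ does not depend on the requests. All algorithms are deterministic.

An algorithm is \emph{lazy} if it moves only when a request is unserved, and then moves only one server onto it. By the triangle inequality, postponing moves makes any algorithm lazy at no extra cost.

\section{The Lower Bound Exceeds $2k-1$ on Non-uniform Metrics}

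\begin{theorem}\label{th:lower}
For every $k\ge2$, the following holds.
\begin{enumerate}
\item[(a)] There is a metric with $k+1$ points and distances in $\{1/4,1\}$ on which every algorithm has a competitive ratio of at least $(36k-60)/17$.
\item[(b)] There is an infinite ultrametric on which every algorithm has a competitive ratio of at least $2k-1+1/(8k)$.
\end{enumerate}
\end{theorem}

Suppose that a server leaves its point and a general request appears there. If a close neighbor fills the gap, the algorithm pays a little extra. If the server returns, it remains a plausible choice for the optimum and has to be tried again. The next lemma balances these two losses.

\begin{lemma}\label{le:round}
Let $0<\delta\le1$. Let a lazy algorithm with a finite competitive ratio and an offline solution both have server $i$ on $v_i$, for all $i$. Let $x$ be a further point, and let $v_1,\dots,v_k,x$ have pairwise distances at least $\delta$. Let $N$ be a set of $n\ge1$ servers $i$ with $d(v_i,x)=1$. Let $N'\subseteq N$ consist of $m$ servers, each having another server at distance $\delta$. Put
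\[
\rho=\frac{2n-1+\delta(m-1)}{1+\delta^2}.
\]
Then there is a finite request sequence on which the offline solution pays some $c\ge1$ and the algorithm pays at least $\rho c$. Both end in the same configuration, in which one server of $N$ is on $x$ and every other server $i$ is on $v_i$.
\end{lemma}

\begin{proof}
Initially, the servers of $N$ are \emph{untried}. Repeatedly request $\req{x}$, and let $i$ be the server that the algorithm moves.
\begin{itemize}
\item If $i$ is the only untried server left, stop.
\item Otherwise, if $i$ is untried and in $N'$, request $\req{v_i}$. This point has not been requested before, so it is empty. If the algorithm answers with $i$, then $i$ becomes \emph{spared}. If not, request $\req{i,v_i}$, and $i$ becomes \emph{recalled}.
\item In all other cases, request $\req{i,v_i}$. Server $i$ becomes recalled, even if it was spared.
\end{itemize}
Each iteration but the last leaves $x$ empty. If server $i$ is untried, all requests so far can be served at cost $1$ by moving $i$ to $x$ at the start. If $i$ is spared, the same works at cost $1+2\delta$: a neighbor serves the single request $\req{v_i}$ and returns. In particular the offline cost stays bounded, so the loop stops.

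Let $u$ be the number of spared servers at that time. Servers of $N$ only visit $x$ and points $v_i$ with $i\in N$. Their first trips to and from $x$ therefore cost $2n-1$ in total. Each recalled server $i\in N'$ accounts for a further cost of at least $\delta$. This is either the move of another server onto $v_i$, which does not involve $x$, or a second trip of $i$ to $x$. There are at least $m-1-u$ such servers. So the algorithm has paid at least
\[
2n-1+\delta(m-1-u)=\rho(1+\delta^2)-\delta u .
\]

If $u\le\rho\delta$, this is at least $\rho$. The offline solution uses the last untried server and pays $1$.

If $u>\rho\delta$, recall the server on $x$. Keep requesting $\req{x}$ and recalling the arriving server until the last spared server arrives. This happens eventually, as above, and costs at least $2u$ more. The total is at least $\rho(1+\delta^2)+(2-\delta)\rho\delta=\rho(1+2\delta)$. The offline solution uses the last spared server and pays $1+2\delta$.

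In both cases, finish by requesting every server specifically on its offline position.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
We apply Lemma~\ref{le:round} over and over, so the offline cost tends to infinity.

(a) Group $k+1$ points into pairs, with at most one point left over. Points of a pair have distance $\delta=1/4$, and all other distances are $1$. The servers occupy distinct points, and $x$ is the remaining one. We can always take $n\ge k-1$ and $m\ge k-2$. This gives $\rho\ge(36k-60)/17$.

(b) Take $k$ points on each level $0,1,2,\dots$, and let distinct points on levels $\ell,\ell'$ have distance $(4k)^{\max\{\ell,\ell'\}}$. The servers start on distinct points of level $0$. We maintain a number $\ell$, initially $1$, such that no server is above level $\ell$, at least two are below $\ell$, and at most one is below $\ell-1$. Let $x$ be an empty point on level $\ell$. After dividing the distances by $(4k)^\ell$, the lemma applies with $\delta=1/(4k)$, $n=k$ and $m=2$. Whenever only one server remains below level $\ell$, we increase $\ell$ by one. In each application,
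\[
\rho=\frac{2k-1+\delta}{1+\delta^2}=2k-1+\frac{2k+1}{16k^2+1}\ge2k-1+\frac1{8k}.\qedhere
\]
\end{proof}

\section{A $(2k-1)$-Competitive Algorithm for Uniform Metrics}

\begin{theorem}\label{th:uniform}
On every uniform metric and every input, \Probe{} has cost at most $(2k-1)\cdot\opt$.
\end{theorem}

By the lower bound of~\cite{CFKMM,Haney}, this ratio is optimal on every uniform metric with more than $k$ points.

\subsection{The Algorithm \Probe}

A \emph{record} is a past request that is stored with one server, its \emph{owner}. A specific record $\req{j,x}$ is always owned by $j$. Each record belongs to one of three collections:
\begin{itemize}
\item a list $F$ of records confirmed in the current phase, in order of confirmation;
\item a list $C$ of candidates, which were confirmed in the previous phase;
\item a set $L$ of loose records, whose owners are only guesses.
\end{itemize}
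A server with a record in $F$ is \emph{frozen} and owns no other record. All other servers are \emph{open}. An open server owns at most one record in $C$ and at most one in $L$. It is \emph{free} if it owns none. If $C$ is not empty, the owner of its first record is the \emph{head}.

To \emph{freeze $j$ on a request} means to delete all records of $j$ and to append that request to $F$ with owner $j$. A \emph{reset} starts a new phase: it sets $C\gets F$, empties $F$ and $L$, and processes the current request again.

Initially, each server $j$ is frozen on $\req{j,x}$, where $x$ is its starting point. \Probe{} ignores every request that its configuration already serves. Otherwise, it uses the first rule below that applies.

\paragraph{General request $\req{x}$.}
\begin{enumerate}
\item[(G1)] If the first record of $C$ lies on $x$, move the head to $x$ and freeze it on $\req{x}$.
\item[(G2)] If there is a free server, let $j$ be one. Failing that, if there is a head and it has no record in $L$, let $j$ be the head; we call this case a \emph{probe}. If $j$ was found, move it to $x$. If $j$ is the only open server, freeze it on $\req{x}$. Otherwise add $\req{x}$ to $L$ with owner $j$.
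\item[(G3)] Reset.
\end{enumerate}

\paragraph{Specific request $\req{j,x}$.}
\begin{enumerate}
\item[(S1)] If $j$ is frozen or the general record $\req{x}$ is in $F$, reset.
\item[(S2)] Otherwise, perform the following two steps.
\begin{enumerate}
\item[(a)] If $j$ owns two records and its record in $C$ does not lie on $x$, transfer all other records of $C$ to $L$.
\item[(b)] Delete the record $\req{x}$ if it exists. Move $j$ to $x$ and freeze it on $\req{j,x}$.
\end{enumerate}
\end{enumerate}

Right after a reset, $F$ and $L$ are empty, so neither (G3) nor (S1) is reached. Thus, every unserved request causes exactly one move. The rules preserve the following properties.
\begin{enumerate}
\item[(P1)] Only the head can own two records. In that case, its record in $L$ is general and stems from a probe of the current phase.
\item[(P2)] Every record, except possibly the first one of $C$, has its owner standing on its point. The exception occurs only if the head has made a probe in the current phase.
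\item[(P3)] No other record lies on the point of a general record.
\end{enumerate}
The first two are immediate. For (P3), note that by (P2) only the first record of $C$ can lie on the point of an unserved general request. If it does, (G1) replaces it. Rule (S2) deletes $\req{x}$ before it creates a record on $x$.

\subsection{The Analysis}

We show that \Probe{} pays at most $2k-1$ per reset in an amortized sense, and that there are at most $\opt$ resets.

\paragraph{On the Cost of \Probe.}

\begin{lemma}\label{le:cost}
The cost of \Probe{} is at most $2k-1$ times the number of resets.
\end{lemma}

\begin{proof}
Let $m$ be the number of open servers and $n=|C|+|L|$. Define
\[
\Phi=\begin{cases}
m&\text{if } m\le1,\\
3m-n-1&\text{if } m\ge2 \text{ and } C\ne\emptyset,\\
3m-n-2&\text{if } m\ge2 \text{ and } C=\emptyset.
\end{cases}
\]
Initially $\Phi=0$. By (P1), $n\le m+1$, and $n\le m$ if $C=\emptyset$. Hence $\Phi\ge2m-2$ for $m\ge2$, and $\Phi\ge m$ always.

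A reset leaves $k$ open servers and $k-m$ records. The new potential is at most $3k-(k-m)-1=m+2k-1$. So $\Phi$ rises by at most $2k-1$.

It remains to show that each move lowers $\Phi$ by at least $1$. Within a phase, $C$ only shrinks. A move that freezes no server has $m\ge2$ and raises $n$ by one. Any other move lowers $m$ by one. If $m\le2$ before the move, $\Phi$ drops from at least $m$ to $m-1$.

Let $m\ge3$. Rule (G1) deletes at most two records, so $3m-n$ drops by at least $1$. The same holds for (S2) if the condition of step (a) fails. Indeed, either $j$ owns at most one record, or its record in $C$ lies on $x$ and by (P3) no other server owns $\req{x}$. If the condition of step (a) holds, at most three records are deleted, and $C$ changes from non-empty to empty. Again $\Phi$ drops by at least $1$.
\end{proof}

\paragraph{On the Cost of $\opt$.}
We compare the records with the current configuration of $\opt$. A record with owner $j$ is \emph{exact} if $\opt$ has its server $j$ on the point of the record. It is \emph{violated} if no server of $\opt$ serves it. Exact records are not violated, so there are three states, from best to worst: exact, neither, and violated. By (P1) and (P3),
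\begin{equation}\label{eq:one}
\text{every server of $\opt$ serves at most one record.}
\end{equation}

The \emph{defect} $\df(R)$ of a list $R$ of records is $0$ if all its records are exact. Otherwise,
\[
\df(R)=1+(\text{number of violated records strictly behind the first inexact record of }R).
\]
The following facts are direct from the definition.
\begin{enumerate}
\item[(D1)] The defect does not rise if a record is deleted, an exact record is inserted, or the state of a record improves.
\item[(D2)] If the state of one record gets worse, the defect rises by at most $1$.
\item[(D3)] Appending a record that is not violated yields a defect of at most $\max\{1,\df(R)\}$.
\end{enumerate}

Let $FC$ be the list $F$ followed by the list $C$. Define the \emph{budget}
\[
b=1+(\text{moves of $\opt$ so far})-(\text{resets so far}).
\]
We will show that at all times
\begin{equation}\label{eq:inv}
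\df(F)\le b-1\qquad\text{and}\qquad\df(FC)\le b.
\end{equation}
The critical case is $b=1$.

\begin{lemma}\label{le:tight}
Suppose that \eqref{eq:inv} has held so far, and that $b=1$ when \Probe{} is about to apply a rule. Then this rule is not a reset. If it appends a record to $F$, that record is exact.
\end{lemma}

\begin{proof}
By \eqref{eq:inv}, the budget has never been below $1$, and it does not decrease within a phase. So it has been $1$ throughout the current phase, and $\opt$ has not moved in this phase. Throughout the phase, all records of $F$ are exact, and only the first inexact record of $C$ can be violated.

\medskip\noindent\emph{Claim 1. In this phase, no record of $L$ is violated. Right before each probe, the first record of $C$ is exact or is the only violated record. At that time, the servers of $\opt$ serve the $k-1$ non-violated records and the current request in a one-to-one fashion.}

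We use induction over the phase, which starts with $L=\emptyset$. Right before a probe for $\req{x}$, every server owns exactly one record, and no record lies on $x$. One server of $\opt$ is on $x$, so by \eqref{eq:one} some record is violated. It is not in $F$, and by induction not in $L$. Hence it is the first inexact record of $C$, and no other record is violated. This gives both statements about the probe.

A record that enters $L$ by (G2) has just been served by $\opt$. Suppose that records enter $L$ by step (a) of (S2). By (P1), $j$ is the head and has made a probe. Its record in $C$ is inexact, since $\opt$ has $j$ on $x$. So at that probe it was the only violated record, and the transferred records are not violated. This proves Claim~1.

\medskip\noindent\emph{Claim 2. If a server $j$ is frozen on a general request $\req{x}$ in this phase, including by the current rule, then $j$ is the only server that $\opt$ has on $x$.}

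Some server of $\opt$ is on $x$. Suppose that a server $i\ne j$ of $\opt$ is on $x$. If (G2) freezes $j$, then $i$ is frozen. Its record is exact and does not lie on $x$, a contradiction.

So (G1) freezes $j$. Let $r$ be the first record of $C$, which lies on $x$. By (P2), $j$ has made a probe, and it has been the head ever since. That probe was for a point other than $x$. By Claim~1, server $i$ of $\opt$ was then the only one to serve some record $r'$ on $x$.

If $r'=r$, then $r$ is not violated and thus exact. So server $j$ of $\opt$ serves it as well, a contradiction. If $r'\ne r$, then $r'=\req{i,x}$ by (P3), and \Probe{} had $i$ on $x$ by (P2). Within a phase, a specific record is deleted only when its owner moves. While $i$ owns $r'$, it is neither free nor the head, so no general request moves it. No specific request moves it either, because $\opt$ keeps $i$ on $x$. Hence \Probe{} still has $i$ on $x$ and would have ignored $\req{x}$. This proves Claim~2.

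\medskip
A specific record is exact when it is created, and Claim~2 shows the same for a general record appended to $F$. It remains to exclude a reset.

Let $\req{j,x}$ be unserved by \Probe. If $j$ were frozen, its record would be exact and would not lie on $x$. This is impossible, since $\opt$ has $j$ on $x$. If $\req{x}$ were in $F$, its owner would differ from $j$ by (P2), contradicting Claim~2. So (S1) does not apply.

Suppose that (G3) is reached for $\req{x}$. Then no record lies on $x$ and no server is free. If $C=\emptyset$, there are $k$ records and none is violated. Otherwise the head owns two records, so there are $k+1$ records and at most one is violated. In both cases $\opt$ serves $k$ records and has another server on $x$. This contradicts~\eqref{eq:one}.
\end{proof}

\begin{lemma}\label{le:inv}
The inequalities \eqref{eq:inv} hold at all times.
\end{lemma}

\begin{proof}
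Initially all records are exact and $b=1$. We go through the possible events.

A move of $\opt$ raises $b$ by one. Only a record that the moved server was serving can get worse, and by \eqref{eq:one} there is at most one. By (D1) and (D2), each defect rises by at most one.

Before a reset, $b\ge2$ by Lemma~\ref{le:tight}. Afterwards the budget is $b-1\ge1$ and $F$ is empty. The list $FC$ is the former $F$, whose defect is at most $b-1$.

Deleting records or transferring them to $L$ is harmless by (D1). Finally, let a record be appended to $F$. It has just been requested, so it is not violated. If $b\ge2$, the bound on $\df(F)$ follows from (D3). If $b=1$, the record is exact by Lemma~\ref{le:tight}. For $FC$, we distinguish the rules. Rule (S2) inserts an exact record. Rule (G1) replaces a record of $FC$, in the same place, by a non-violated one with the same owner and point, so its state does not get worse. After (G2) freezes the last open server, $FC=F$.
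\end{proof}

\paragraph{On the Competitive Ratio.}

\begin{proof}[Proof of Theorem~\ref{th:uniform}]
By Lemma~\ref{le:inv}, $b\ge1$ at the end of the input. So there are at most $\opt$ resets, and Lemma~\ref{le:cost} gives the bound.
\end{proof}

\section{An Algorithm for General Metrics}

\begin{theorem}\label{th:general}
On every metric space, the algorithm \Gather{} is $O(k^2\log^2k)$-competitive.
\end{theorem}

\Gather{} simulates an algorithm $\A$ for identical servers whose requests carry penalties. Such a request must be served, or rejected at the price of its penalty. Bittner et al.~\cite{BIN} obtain the ratio $4k-1$ for this problem. For completeness, we derive what we need, using the quasiconvexity of~\cite{KP} and the potential argument of Koutsoupias~\cite{K99}.

\begin{lemma}\label{le:reject}
On every metric space, there is a lazy $4k$-competitive algorithm $\A$ for the $k$-Server Problem with penalties.
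\end{lemma}

\begin{proof}
Let $w(X)$ be the least cost of handling the requests so far and ending in the multiset $X$. A request $r$ with penalty $\pi$ changes $w$ into
\[
w'(X)=\min\Bigl\{w(X)+\pi,\ \min_{x\in X}\bigl(w(X-x+r)+d(x,r)\bigr)\Bigr\}\ge w(X).
\]
In configuration $X$ with $r\notin X$, $\A$ rejects or moves $x$, according to a term that attains the minimum. Put $\nabla=w'(X)-w(X)\le\pi$. A rejection costs $\nabla$, and a move to $X'$ costs $w'(X)-w'(X')$. By telescoping, $\A$ pays at most $2\sum\nabla$.

The value $w(X)$ is the cost of a cheapest perfect matching from the starting points and requests to the requests and the elements of $X$. Here edges go forward in time, and a request may be matched to itself for its penalty. Given optimal matchings for $Z$ and $X$, the alternating path from any $z\in Z$ ends in some $x\in X$. Switching along it gives $w(Z-z+x)+w(X-x+z)\le w(Z)+w(X)$.

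Write $d(o,Y)=\sum_{y\in Y}d(o,y)$ and $T(o)=\inf_Y(w(Y)-d(o,Y))$. This is finite, $k$-Lipschitz in $o$, and non-decreasing in time. We claim that the request raises $T(r)$ by at least $\nabla$. For each $Y$, the value $w'(Y)-d(r,Y)$ is at least $T(r)+\pi$, or it equals $w(Z)-d(r,Z)$ for some $Z\ni r$. In the second case, the exchange with $z=r$ gives $w(Z)\ge w(Z-r+x)+\nabla-d(x,r)$. Hence $w(Z)-d(r,Z)\ge T(r)+\nabla$.

Now sum $T$ over the positions of an offline solution of cost $c$. The sum ends at a value of at most $kc$. It loses at most $k$ per unit of offline movement and gains $\nabla$ on each request served offline. On each request rejected offline, $\nabla\le\pi$. So $\sum\nabla\le2kc$ up to an additive constant.
\end{proof}

\subsection{The Algorithm \Gather}

The \emph{home} $h_i$ of server $i$ is the point of its latest specific request. The starting points count as specific requests, in an arbitrary order.

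We may assume that the homes are always distinct. To see this, work in $M\times[0,2]$ with the sum metric. Start server $j$ at height $1+j/k$, place general requests at height $0$, and place the $t$-th specific request at height $2^{-t}$. This raises $\opt$ by at most $2k+2$, and projecting back to $M$ does not raise the online cost.

Our servers stand on the servers of $\A$ and follow their moves. Let $d_i$ be the distance of server $i$ from $h_i$. We keep the servers in a list, with the one most recently requested specifically in front. We also keep a \emph{clock} $\tau$ and an \emph{age} $a_i$ for each server, all initially $0$. Advancing the clock by $D$ raises every age by $D/k$. The ages will be non-decreasing along the list. Put
\[
S(a)=\sum_{i:\,a_i\le a}d_i .
\]

We use two operations. To \emph{insist} on a set of at most $k$ points, we give $\A$ requests with penalty $1$ on uncovered points of the set until it covers all of them. This ends, because each request costs $\A$ at least a fixed positive amount while the offline cost stays bounded.

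If $\A$ covers the homes of a set $J$ of servers, we can \emph{send $J$ home}. For each $i\in J$ in turn that is not on $h_i$, we exchange the positions of $i$ and of a server on $h_i$. The exchanges are only computed; afterwards every server moves directly to its final position. As homes are distinct, all servers of $J$ end at home. The configuration of $\A$ is unchanged.

On a general request $\req{x}$, \Gather{} insists on $\{x\}$. On a specific request $\req{j,x}$, it proceeds as follows.
\begin{enumerate}
\item Set $h_j\gets x$.
\item While $S(a_j)>a_j$, make the following \emph{attempt}.
\begin{enumerate}
\item Let $D$ be the largest number with $S(D)\ge D$, and let $J=\{i:a_i\le2D\}$. Choose $\eta\in(0,D/4]$ no larger than any positive distance among the homes and server positions.
\item While a home of $J$ is uncovered and $\A$ has paid less than $D/4$ in this attempt, request such a home with penalty $\eta$.
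\item If $\A$ has paid less than $D/4$, the attempt \emph{succeeds}, and we send $J$ home.
\item Advance the clock by $D$.
\end{enumerate}
\item Let $J$ consist of $j$ and the servers before it in the list. Insist on the homes of $J$, and send $J$ home. Set $a_j\gets0$ and move $j$ to the front.
\end{enumerate}

The function $S$ is bounded and non-decreasing, so $S(a)\ge a$ implies $S(S(a))\ge S(a)$. It follows that $D$ exists and that, at the start of an attempt,
\begin{equation}\label{eq:D}
S(D)=D\ge S(a_j)>0\qquad\text{and}\qquad S(2D)<2D.
\end{equation}
Each request in Step~2(b) costs $\A$ at least $\eta$. So an attempt ends, and its penalties sum to at most $D/2$. During Step~2 the servers stay within a fixed finite set of points. Hence $S$ is bounded and $D$ is bounded away from $0$. Since $a_j$ grows by $D/k$ per attempt, Step~2 ends.

\subsection{The Analysis}

Let $A$ be the total cost of $\A$, let $\tau$ now denote the final clock value, and put $\Lambda=\log_2(16k^2)$.

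\paragraph{On the Cost of \Gather.}
Suppose that each server has a walk from its home to its position, and that we send $J$ home. When $i$ is exchanged with a server $v$ on $h_i$, append the walk of $i$ to that of $v$. Discard the walk of $i$ once its turn is over. This shows:
\begin{enumerate}
\item[(W)] Each server outside $J$ gets a walk to its new position that consists of its old walk followed by old walks of servers in $J$. Each walk of $J$ is used at most once overall.
\end{enumerate}

\begin{lemma}\label{le:gcost}
The cost of \Gather{} is at most $3A+7\tau$.
\end{lemma}

\begin{proof}
Following $\A$ costs at most $A$. By (W), applied to walks with one segment, sending $J$ home costs at most $2\sum_{i\in J}d_i$. In a successful attempt, this is at most $2(2D+D/4)\le5D$ by \eqref{eq:D}. In Step~3, it is at most $2a_j$ plus twice the cost of $\A$ in that step. For each server $j$, the values $a_j$ in its executions of Step~3 sum to at most $\tau/k$.
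\end{proof}

\paragraph{On the Clock.}
Sending servers home passes their displacement on to older servers. The next lemma shows that, in an amortized sense, a unit of displacement is passed on by only $O(\log k)$ attempts.

\begin{lemma}\label{le:clock}
We have $\tau\le5\Lambda A+8k\Lambda\cdot\opt$.
\end{lemma}

\begin{proof}
Give a segment of length $s$ the \emph{price}
\[
g_a(s)=s\cdot\min\bigl\{\Lambda,\max\{0,\log_2(8k^2s/a)\}\bigr\}
\]
at age $a$, with $g_0(s)=\Lambda s$ and $g_a(0)=0$. The price is non-increasing in $a$ and $2\Lambda$-Lipschitz in $s$. Moreover,
\begin{equation}\label{eq:gain}
g_D(s)=g_{2D}(s)+s\qquad\text{for }D/(4k^2)\le s\le2D.
\end{equation}
Let $\psi_i$ be the least total price, at age $a_i$, of a walk from $h_i$ to the position of $i$ whose inner points are homes. Fix a cheapest walk that has at most $k$ segments; one exists because loops can be removed. Let $\Psi=\sum_i\psi_i\ge0$, which is initially $0$.

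A move of $\A$ by a distance $s$ raises $\Psi$ by at most $2\Lambda s$. Moving a home by $s$ affects at most two segments per walk and raises $\Psi$ by at most $4k\Lambda s$. The homes move by at most $\opt$ in total. Advancing the clock does not raise $\Psi$. By (W), neither does sending $J$ home, since no server outside $J$ is younger than a server in $J$. When $a_j$ is set to $0$, server $j$ is at home and $\psi_j$ stays $0$. So the total increase of $\Psi$ is at most $2\Lambda A+4k\Lambda\cdot\opt$.

Consider a successful attempt just before $J$ is sent home, and let $Y=\{i:a_i\le D\}\subseteq J$. By \eqref{eq:D}, and since $\A$ has moved less than $D/4$, we have $3D/4\le\sum_{i\in Y}d_i\le5D/4$. The walk of $i\in Y$ has no segment longer than $2D$, as its price would exceed $2\Lambda D\ge\Lambda d_i\ge\psi_i$. The walks of $Y$ have at most $k^2$ segments, so those shorter than $D/(4k^2)$ have total length at most $D/4$. Thus \eqref{eq:gain} applies to segments of total length at least $D/2$. They are discarded or passed to servers older than $2D$. Hence $\Psi$ drops by at least $D/2$.

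So the successful attempts advance the clock by at most $4\Lambda A+8k\Lambda\cdot\opt$ in total. The other attempts advance it by at most $4A\le\Lambda A$.
\end{proof}

\paragraph{On the Simulated Input.}

\begin{lemma}\label{le:sim}
For every $0<\varepsilon<1$, the input given to $\A$ has an offline solution of cost at most
\[
\bigl(2k-1+12k\ln(1/\varepsilon)\bigr)\cdot\opt+2\varepsilon\tau .
\]
\end{lemma}

\begin{proof}
The solution follows $\opt$, whose positions we call $o_i$. In Step~3, it moves each $i\in J$ from $o_i$ to $h_i$ and back. We have $o_j=h_j$. For $i\ne j$, the distance $d(o_i,h_i)$ is at most the distance that $\opt$ has moved $i$ since its latest specific request. Each such $i\in J$ falls back one place in the list. This happens at most $k-1$ times before its next specific request. So Step~3 adds at most $2(k-1)\cdot\opt$ in total.

Let attempt $e$ start at clock value $\tau_e$ with parameter $D_e$, and put $\mu_e=\sum_{i\in J}d(o_i,h_i)$. The solution either visits the homes as above or rejects all requests of the attempt. This costs at most $2\min\{D_e,\mu_e\}$.

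Stamp every move of $\opt$ with the clock value at which it happens. The servers of $J$ have age at most $2D_e$. So $\mu_e$ is at most the length of the moves with stamps in the interval $I_e=[\tau_e-2kD_e,\ \tau_e+D_e]$, which has length at most $3kD_e$.

We use the standard covering argument for maximal inequalities. For $\lambda>0$, let $E_\lambda$ be the set of attempts with $\mu_e>\lambda D_e$. Take a minimal subfamily of $\{I_e:e\in E_\lambda\}$ with the same union. It covers no point more than twice, and each member has length at most $3k\mu_e/\lambda$. Hence the union has length at most $6k\cdot\opt/\lambda$. It contains the disjoint intervals $[\tau_e,\tau_e+D_e)$ for $e\in E_\lambda$. Therefore
\[
\sum_e\min\{D_e,\mu_e\}=\int_0^1\sum_{e\in E_\lambda}D_e\,d\lambda
\le\varepsilon\tau+\int_\varepsilon^1\frac{6k\cdot\opt}{\lambda}\,d\lambda
=\varepsilon\tau+6k\ln(1/\varepsilon)\cdot\opt.\qedhere
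\]
\end{proof}

\paragraph{On the Competitive Ratio.}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Let $\varepsilon=1/(80k\Lambda)$. By Lemmas~\ref{le:reject} and~\ref{le:sim},
\[
A\le O(k^2\log k)\cdot\opt+\frac{\tau}{10\Lambda}+\beta
\]
for a constant $\beta$. By Lemma~\ref{le:clock}, $\tau/(10\Lambda)\le A/2+k\cdot\opt$. Hence $A\le O(k^2\log k)\cdot\opt+2\beta$. By Lemmas~\ref{le:gcost} and~\ref{le:clock}, the cost of \Gather{} is $O(\Lambda A+k\Lambda\cdot\opt)$. Since $\Lambda=O(\log k)$, the theorem follows.
\end{proof}

\section{Closing Remarks}

The deterministic competitive ratio of the $k$-Server with Preferences Problem on uniform metrics is $2k-1$. In contrast to the classical problem, the ratio depends on the metric, and a second distance already raises the leading constant.

For general metrics, a gap remains between $\frac{36}{17}k-O(1)$ and $O(k^2\log^2k)$. \Gather{} loses a factor of about $k$ because one excursion of an offline server is interrupted by about $k$ simulated requests to its home. It would be interesting to know whether this loss can be avoided, so that the ratio is $\Theta(k)$ on all metrics.

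\end{document}
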